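\documentclass[12pt,a4paper]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VKL}{\mathcal{V}_{\rm KL}}
\newcommand{\GKL}{\mathcal{G}_{\rm KL}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathbb{U}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the convergence of two-scale expansions\\ for elastic heterogeneous plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

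\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the $O(\sqrt{\eps})$ energy estimate for the two-scale expansion of a clamped, linearly elastic plate whose thickness and in-plane period both equal $\eps$. Ehrlacher, Leb\'ee, Legoll and Lesage obtained this estimate in dimension two, for plates that are symmetric about their mid-plane, with one proof for the {\em membrane} problem and a much longer one for the {\em bending} problem. Our argument treats both at once. It compares the test function with two of its averages, and rests on Korn's inequality in a cube. It keeps the explicit dependence on the size of the plate, needs no mid-plane symmetry, uses one derivative fewer, and holds in every dimension.
\end{abstract}

\section{Introduction}

This article is concerned with the linear elasticity system
\begin{equation} \label{eq:intro}
- \dive \big( A(x/\eps) \, e(\widetilde{u}^\eps) \big) = \widetilde{f}^\eps \quad \text{in} \quad \Omega^\eps = \omega \times (-\eps/2,\eps/2),
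\end{equation}
where $\omega$ is a bounded domain of $\R^{d-1}$ and the tensor $A$ is periodic in its first $d-1$ variables. The displacement is prescribed on the lateral boundary, and tractions act on the two faces. As $\eps \to 0$, the rescaled solution converges weakly to a Kirchhoff--Love displacement, which solves a homogenized plate problem identified by Caillerie~\cite{caillerie84}. To approximate the strain as well, one adds oscillating correctors to this limit. The question is to estimate the remaining error in the energy norm.

\medskip

Error estimates for plates have a long history. We refer to~\cite{destuynder,dauge} for homogeneous plates and to~\cite{motygin} for laminated ones. A convergence theorem for plates of rapidly varying thickness is proved in~\cite{kohn}, full asymptotic expansions for periodic plates are justified in~\cite{panasenko}, and operator-norm estimates for infinite periodic plates are obtained in~\cite{cherednichenko} by means of the Floquet transform.

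The work closest to ours is that of Ehrlacher, Leb\'ee, Legoll and Lesage~\cite{ELLL}, whose setting we adopt. For $d=2$ and a material symmetric about the mid-plane, they prove an $O(\sqrt{\eps})$ bound, with explicit dependence on $|\omega|$ and on the data, in the membrane case \cite[Theorem~3.12]{ELLL} and in the bending case \cite[Theorem~3.21]{ELLL}. They meet two obstacles. First, the classical treatment of the oscillating part of the stress by skew-symmetric potentials~\cite{jikov} does not respect the symmetry of the stress tensor. Their substitute \cite[Lemma~3.9]{ELLL} is restricted to $d=2$, and higher dimensions are left open. Second, the homogenized bending problem calls for test functions in $H^2_0(\omega)$, whereas the error is only in $H^1$. They get around this by extracting weak limits of the rescaled stresses in negative Sobolev spaces, identifying these limits with an infinite family of additional correctors, and then proving that the limits are regular.

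\medskip

We show here that one observation removes both obstacles. By Korn's inequality on cells of size $\eps$, {\em a local averaging operator that fixes rigid displacements changes a displacement by at most $C\eps$ times its strain}. We apply this to two averages of the test function. The first is the in-plane mean over a centered period. It can be moved onto the stress, where it cancels the oscillations. The second is the Kirchhoff--Love field built from the mean across the thickness. It is admissible in the homogenized problem once that problem has been integrated by parts. The proof involves no potential, no additional corrector, no passage to the limit in $\eps$ and no elliptic regularity. The resulting Theorem~\ref{th:main} contains the two theorems quoted above, and extends them to all dimensions and to plates in which stretching and bending are coupled.

The tools themselves are known. The in-plane mean is the Steklov average, whose use in homogenization is developed by Zhikov and Pastukhova~\cite{zhikov} (see~\cite{shen} for elasticity in a fixed domain). The estimate for the Kirchhoff--Love field is a form of Griso's decomposition of plate displacements \cite[Proposition~2.4]{griso05}, and error estimates obtained by working on the test function also appear in~\cite{griso04}. The cut-off near the boundary and the final energy argument are classical~\cite{jikov}, and we use them as in~\cite{ELLL}. Our contribution is the way the two averages are used in Lemmas~\ref{lem:osc} and~\ref{lem:mean}.

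\medskip

The plan is the following. Sections~\ref{sec:def} and~\ref{sec:hom} set up the plate problem and its homogenized limit, and Section~\ref{sec:result} states our results. Four lemmas are proved in Section~\ref{sec:tech} and combined in Section~\ref{sec:proof}. Section~\ref{sec:sym} specializes the result to the membrane and bending cases. Section~\ref{sec:diff} records what the argument gives for the diffusion equation.

\section{The elasticity case} \label{sec:elas}

Let $d \geq 2$ and $0 < \eps \leq 1$, and let $\omega \subset \R^{d-1}$ be a bounded Lipschitz domain. We set
$$
I = (-1/2,1/2), \qquad \Omega = \omega \times I, \qquad \UU = \R^{d-1} \times I, \qquad Y = I^{d-1}, \qquad \Y = Y \times I.
$$
Points and vectors are written $x = (x',x_d)$ and $v = (v',v_d)$. Greek indices range from $1$ to $d-1$, repeated indices are summed, and $a \otimes^s b = (a \otimes b + b \otimes a)/2$. The gradient of a function of $x'$ is regarded as a vector of $\R^d$ with last component zero, and $\nabla'$ is the gradient in $x'$. The mean across the thickness is $\m(v) = \int_I v(\cdot,t) \, dt$. A field $B$ on $\UU$ is called periodic if it is $Y$-periodic in $x'$, and we then write
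$$
B_\eps(x) = B(x'/\eps,x_d), \qquad \overline{B}(x_d) = \int_Y B(y',x_d) \, dy'.
$$

\subsection{Definition of the plate problem} \label{sec:def}

Let $A$ be a measurable periodic field of tensors with $A_{ijkl} = A_{jikl} = A_{klij}$, such that $|A\xi| \leq c_+ |\xi|$ and $A\xi : \xi \geq c_- |\xi|^2$ for all symmetric matrices $\xi$, where $c_\pm > 0$. The usual rescaling of~\eqref{eq:intro} to $\Omega$ (see \cite[Section~3.1]{ELLL}) replaces the symmetric gradient $e(v)$ by the symmetric matrix $e^\eps(v)$ with entries
$$
e^\eps_{\alpha\beta}(v) = e_{\alpha\beta}(v), \qquad e^\eps_{\alpha d}(v) = \eps^{-1} e_{\alpha d}(v), \qquad e^\eps_{dd}(v) = \eps^{-2} e_{dd}(v).
$$
For $r>0$, let $D_r v = (v', v_d/r)$. If $\varphi$ depends only on $x'$, then
\begin{equation} \label{eq:leibniz}
e^\eps(\varphi \, v) = \varphi \, e^\eps(v) + \nabla \varphi \otimes^s D_\eps v.
\end{equation}

Let $V$ be the space of those $v \in H^1(\Omega)^d$ that vanish on $\partial \omega \times I$. Elements of $V$ are extended by zero to $\UU$. Let $\GKL$ be the space of Kirchhoff--Love displacements
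$$
\phi = \widehat{\phi} - x_d \nabla \widehat{\phi}_d, \qquad \widehat{\phi} \in H^1(\omega)^{d-1} \times H^2(\omega),
$$
and let $\VKL \subset V$ be the subspace for which $\widehat{\phi} \in H^1_0(\omega)^{d-1} \times H^2_0(\omega)$. Given $f \in L^2(\Omega)^d$, $h_\pm \in L^2(\omega)^d$ and $g \in \GKL$, the plate problem is to find $u^\eps \in V$ such that
\begin{equation} \label{eq:plate}
\forall v \in V, \qquad \int_\Omega A_\eps \, e^\eps(u^\eps+g) : e^\eps(v) = \ell(v) := \int_\Omega f \cdot v + \sum_\pm \int_\omega h_\pm \cdot v(\cdot,\pm 1/2).
\end{equation}
It is well posed by Korn's inequality and the Lax--Milgram theorem.

\subsection{Correctors and homogenized problem} \label{sec:hom}

We label the membrane and bending modes by a single index $p$, which is also summed when repeated. To each pair $(\alpha,\beta)$ correspond two values of $p$:
$$
\begin{array}{llll}
\text{membrane:} & \quad G^p = e_\alpha \otimes^s e_\beta, & \quad \PP_p \phi = e_{\alpha\beta}(\widehat{\phi}), & \quad \chi^p = w^{\alpha\beta}, \\[3pt]
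\text{bending:} & \quad G^p = -x_d \, e_\alpha \otimes^s e_\beta, & \quad \PP_p \phi = \partial_{\alpha\beta} \widehat{\phi}_d, & \quad \chi^p = W^{\alpha\beta}.
\end{array}
$$
With this notation, $e^\eps(\phi) = e(\phi) = (\PP_p \phi) \, G^p$ for $\phi \in \GKL$. The corrector $\chi^p$ is the unique periodic $H^1$ vector field, with zero mean over $\Y$, whose stress $\sigma^p := A \, (G^p + e(\chi^p))$ satisfies
\begin{equation} \label{eq:cell}
\int_\Y \sigma^p : e(\psi) = 0 \qquad \text{for all periodic $H^1$ vector fields $\psi$}.
\end{equation}
The homogenized coefficients are
$$
K^\star_{pq} = \int_\Y \sigma^p : (G^q + e(\chi^q)) = \int_I \overline{\sigma}^p : G^q,
$$
and the homogenized solution $u^\star \in \VKL$ is defined by $\int_\omega K^\star_{pq} \, \PP_p(u^\star+g) \, \PP_q \phi = \ell(\phi)$ for all $\phi \in \VKL$. The in-plane entries of $e(\chi^p)$ have zero mean over $Y$, so Jensen's inequality gives $\int_\omega K^\star_{pq} \, \PP_p \phi \, \PP_q \phi \geq c_- \| e(\phi) \|^2_{L^2(\Omega)}$, and this problem is well posed. Its solution is the weak limit of $u^\eps$~\cite{caillerie84}, although we shall not use this fact. Setting
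$$
E_p = \PP_p(u^\star+g), \qquad \Sigma^\star(x) = E_p(x') \, \overline{\sigma}^p(x_d),
$$
we can write the homogenized problem as
\begin{equation} \label{eq:hom}
\forall \phi \in \VKL, \qquad \int_\Omega \Sigma^\star : e(\phi) = \ell(\phi).
\end{equation}

\subsection{Strong convergence of the two-scale expansion} \label{sec:result}

For a family $\Phi = (\Phi_p)$ of functions on $\omega$, let $\CC^\eps \Phi = \Phi_p \, \big( \eps \, (\chi^p_\eps)', \, \eps^2 \, (\chi^p_\eps)_d \big)$. The two-scale expansion is
$$
u^{\eps,1} = u^\star + \CC^\eps E.
$$
As in~\cite{ELLL}, we assume that $\diam \omega \leq \eta \, \rho_0$, where $\rho_0$ is the diameter of the largest ball contained in $\omega$, and we measure the error in the norm
$$
\| v \|^2_{H^1_\eps(\Omega)} = \frac{\| D_L v \|^2_{L^2(\Omega)}}{\max(L,\eps^2/L)^2} + \| e^\eps(v) \|^2_{L^2(\Omega)}, \qquad L = |\omega|^{\frac{1}{d-1}}.
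$$
Finally, we set $\omega_\eps = \{ x' \in \omega, \ \dist(x',\partial\omega) > \eps \}$ and
$$
\NN_\eps = \| f' \|_{L^2(\Omega)} + \eps \, \| f_d \|_{L^2(\Omega)} + \sum_\pm \Big( \| h'_\pm \|_{L^2(\omega)} + \eps \, \| (h_\pm)_d \|_{L^2(\omega)} \Big).
$$

\begin{theorem} \label{th:main}
Assume that $E_p \in H^1(\omega)$ for all $p$, and that $\| \chi^p \|_{W^{1,\infty}(\UU)} \leq \Lambda$ for those $p$ such that $E_p \not\equiv 0$. Then
\begin{equation} \label{eq:main}
\| u^\eps - u^{\eps,1} \|_{H^1_\eps(\Omega)} \leq C \, \Big( \| E \|_{L^2(\omega \setminus \omega_\eps)} + \eps \, \| \nabla E \|_{L^2(\omega)} + \eps \, \NN_\eps \Big),
\end{equation}
where $C$ depends only on $d$, $c_\pm$, $\Lambda$ and $\eta$.
\end{theorem}

The rate $\sqrt{\eps}$ comes from the volume of the boundary layer, through the bound
\begin{equation} \label{eq:layer}
|\omega \setminus \omega_\eps| \leq \kappa \, \eps \, |\omega|^{\frac{d-2}{d-1}}.
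\end{equation}
If $d=2$, then $\omega$ is an interval and~\eqref{eq:layer} holds with $\kappa=2$. In any dimension it holds with a constant depending on the shape of $\omega$. For convex $\omega$ one may take $\kappa = 2(d-1)\eta$, because $\omega_\eps$ contains a homothetic copy of $\omega$ of ratio $1 - 2\eps/\rho_0$ when $2\eps < \rho_0$.

\medskip

We now describe the situations studied in~\cite{ELLL}. The material is called {\em symmetric} if each $A_{ijkl}$ is even or odd in $x_d$ according to whether an even or an odd number of its indices equal $d$. The two loading cases are
$$
\begin{array}{llllll}
\text{membrane:} & f' \text{ even}, & f_d \text{ odd}, & h'_+ = h'_-, & (h_+)_d = -(h_-)_d, & \widehat{g}_d = 0, \\[3pt]
\text{bending:} & f' \text{ odd}, & f_d \text{ even}, & h'_+ = -h'_-, & (h_+)_d = (h_-)_d, & \widehat{g}' = 0,
\end{array}
$$
where parity refers to the variable $x_d$.

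\begin{corollary} \label{cor:main}
Assume that the material is symmetric and that~\eqref{eq:layer} holds. In the bending case, let $U = u^\star_d + g_d$, and assume that $\nabla^2 U$ and the correctors $W^{\alpha\beta}$ are of class $W^{1,\infty}$. Then
$$
u^{\eps,1}_\gamma = -x_d \, \partial_\gamma u^\star_d + \eps \, (W^{\alpha\beta}_\gamma)_\eps \, \partial_{\alpha\beta} U, \qquad u^{\eps,1}_d = u^\star_d + \eps^2 \, (W^{\alpha\beta}_d)_\eps \, \partial_{\alpha\beta} U,
$$
and
\begin{equation} \label{eq:bending}
\| u^\eps - u^{\eps,1} \|_{H^1_\eps(\Omega)} \leq C \sqrt{\eps} \, \Big( |\omega|^{\frac{d-2}{2(d-1)}} \| \nabla^2 U \|_{L^\infty(\omega)} + \sqrt{\eps} \, |\omega|^{1/2} \| \nabla^3 U \|_{L^\infty(\omega)} + \sqrt{\eps} \, \NN_\eps \Big),
\end{equation}
where $C$ depends only on $d$, $c_\pm$, $\eta$, $\kappa$ and the $W^{1,\infty}$ norms of these correctors.

In the membrane case, $u^\star_d = 0$ and $u^{\eps,1}$ involves only the correctors $w^{\alpha\beta}$. The estimate~\eqref{eq:bending} then holds with $e(u^\star+g)$ in place of $\nabla^2 U$ and $w^{\alpha\beta}$ in place of $W^{\alpha\beta}$, in both the assumptions and the conclusion.
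\end{corollary}

\begin{remark}
For $d=2$, the bound~\eqref{eq:bending} implies \cite[Theorem~3.21]{ELLL}. Indeed, the estimate there has the larger norm $\| \nabla^3 U \|_{W^{1,\infty}(\omega)}$ in its second term. In its third term, $\NN_\eps$ is replaced by $\overline{\NN}^{\rm bend}_\Omega + \eps \, \NN^{\rm bend}$, which consists of the terms of $\NN_\eps$ and of further nonnegative terms. In the same way, the membrane statement implies \cite[Theorem~3.12]{ELLL}. The assumptions made in~\cite{ELLL} on the derivatives of $f$ and $h_\pm$, and on the fourth derivatives of $g_d$ and $U$, are not needed.
\end{remark}

\subsection{Technical results} \label{sec:tech}

From here to the end of Section~\ref{sec:proof}, we work under the assumptions of Theorem~\ref{th:main}, and $C$ denotes constants depending only on $d$, $c_\pm$, $\Lambda$ and $\eta$. We discard the indices $p$ for which $E_p \equiv 0$, so that $\| \sigma^p \|_{L^\infty(\UU)} \leq C$. We write $\| \cdot \|_B$ for the norm of $L^2(B)$.

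A rigid displacement is a field $R(x) = b + Mx$ with $M$ skew-symmetric. We use Korn's inequality on the unit cube, in the following form \cite[Chapter~I, \S 2]{oleinik}: for each $u \in H^1(\Y)^d$, there is a rigid displacement $R$ such that
\begin{equation} \label{eq:korn0}
\| u - R \|_{H^1(\Y)} \leq C(d) \, \| e(u) \|_\Y,
\end{equation}
and one may take $R=0$ if $u$ vanishes on $\partial Y \times I$. Our first lemma is~\eqref{eq:korn0} after a change of scale.

\begin{lemma} \label{lem:korn}
Let $B = (a + rY) \times I$ and $v \in H^1(B)^d$. There is a rigid displacement $R$ such that $w = v-R$ satisfies
\begin{equation} \label{eq:korn}
\| D_r w \|_B + \| \partial_d D_r w \|_B + \| \nabla' w_d \|_B \leq C \max(r,\eps^2/r) \, \| e^\eps(v) \|_B.
\end{equation}
Moreover,
\begin{equation} \label{eq:coer}
\forall v \in V, \qquad \| v \|_{H^1_\eps(\Omega)} \leq C \, \| e^\eps(v) \|_\Omega.
\end{equation}
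\end{lemma}

\begin{proof}
Set $u(y) = r \, (D_r v)(a+ry',y_d)$ for $y \in \Y$. The entries of $e(u)$ are $r^2 e^\eps_{\alpha\beta}(v)$, $r \eps \, e^\eps_{\alpha d}(v)$ and $\eps^2 e^\eps_{dd}(v)$. Hence this change of unknown preserves the class of rigid displacements, and $|e(u)| \leq \max(r^2,\eps^2) \, |e^\eps(v)|$. It turns $u$, $\partial_d u$ and $\nabla' u_d$ into $r D_r v$, $r \, \partial_d D_r v$ and $r \nabla' v_d$, so~\eqref{eq:korn0} yields~\eqref{eq:korn}.

If $v \in V$, choose a cube of side $r = \diam \omega$ containing $\omega$. Then~\eqref{eq:korn} holds with $R=0$, and~\eqref{eq:coer} follows because $L \leq r \leq C L$.
\end{proof}

We next introduce the two averages. For a field $v$ on $\UU$, let
$$
(Sv)(x) = \int_Y v(x'+\eps z,x_d) \, dz, \qquad \Pi v = \m(v) - x_d \nabla \m(v_d).
$$
Both fix rigid displacements. For $S$, this is because $Y$ is centered at the origin. For $\Pi$, it is because $R_d$ does not depend on $x_d$ and $\partial_d R_\alpha = - \partial_\alpha R_d$.

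\begin{lemma} \label{lem:avg}
For any $v \in V$ and any $t \in [-1/2,1/2]$,
\begin{align}
\| D_\eps (v - Sv) \|_\UU &\leq C \eps \, \| e^\eps(v) \|_\Omega, \label{eq:S}
\\
\| D_\eps (v - \Pi v)(\cdot,t) \|_\omega &\leq C \eps \, \| e^\eps(v) \|_\Omega. \label{eq:Pi}
\end{align}
\end{lemma}

\begin{proof}
For $k \in \mathbb{Z}^{d-1}$, let $Q = \eps(k+Y)$ and $B = \eps(k+2Y) \times I$. Let $w = v-R$ be given by Lemma~\ref{lem:korn} on $B$, with $r = 2\eps$. On $Q \times I$ we have $v - Sv = w - Sw$ and $v - \Pi v = w - \Pi w$. By Minkowski's inequality,
$$
\| D_\eps (w - Sw) \|_{Q \times I} \leq 2 \, \| D_\eps w \|_B.
$$
Since $D_\eps(w - \Pi w) = D_\eps w - \m(D_\eps w) + x_d \m(\nabla' w_d)$, integration along vertical segments gives
$$
\| D_\eps (w - \Pi w)(\cdot,t) \|_Q \leq \| \partial_d D_\eps w \|_B + \| \nabla' w_d \|_B.
$$
By~\eqref{eq:korn}, both right-hand sides are at most $C \eps \, \| e^\eps(v) \|_B$. It remains to square and sum over $k$, noting that each point lies in at most $2^{d-1}$ of the sets $B$.
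\end{proof}

The first average controls the oscillating part of the stress.

\begin{lemma} \label{lem:osc}
Let $\sigma$ be one of the stresses $\sigma^p$. For any $\varphi \in H^1_0(\omega)$ and any $v \in V$,
$$
\left| \int_\Omega \varphi \, (\sigma_\eps - \overline{\sigma}) : e^\eps(v) \right| \leq C \eps \, \| \nabla \varphi \|_\omega \, \| e^\eps(v) \|_\Omega.
$$
\end{lemma}

\begin{proof}
By density, we may assume that $\varphi \in \mathcal{D}(\omega)$, and we extend it by zero. We first observe that
\begin{equation} \label{eq:free}
\int_\UU \sigma_\eps : e^\eps(w) = 0 \qquad \text{for all $w \in H^1(\UU)^d$ with bounded support}.
\end{equation}
Indeed, the field $u(y) = \eps^{-1} (D_\eps w)(\eps y',y_d)$ satisfies $e(u)(y) = e^\eps(w)(\eps y',y_d)$, and~\eqref{eq:free} is~\eqref{eq:cell} for $\psi(y) = \sum_{k \in \mathbb{Z}^{d-1}} u(y'+k,y_d)$.

Now split $v = (v-Sv) + Sv$. For the first part, we use~\eqref{eq:free} with $w = \varphi \, (v-Sv)$, together with~\eqref{eq:leibniz}. For the second, we use that $S$ commutes with $e^\eps$ and is self-adjoint on $L^2(\UU)$. This gives
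\begin{equation} \label{eq:key}
\int_\Omega \varphi \, (\sigma_\eps - \overline{\sigma}) : e^\eps(v) = - \int_\Omega (\sigma_\eps \nabla \varphi) \cdot D_\eps(v - Sv) + \int_\Omega \big( S(\varphi \, \sigma_\eps) - \varphi \, \overline{\sigma} \big) : e^\eps(v).
\end{equation}
The first term on the right is bounded by means of~\eqref{eq:S}. For the second one, periodicity gives $S\sigma_\eps = \overline{\sigma}$, whence
$$
\big( S(\varphi \, \sigma_\eps) - \varphi \, \overline{\sigma} \big)(x) = \int_Y \big( \varphi(x'+\eps z) - \varphi(x') \big) \, \sigma_\eps(x'+\eps z,x_d) \, dz.
$$
The $L^2$ norm of this field is at most $C \eps \, \| \nabla \varphi \|_\omega$, because $\sigma$ is bounded and $\| \varphi(\cdot + \eps z) - \varphi \|_{\R^{d-1}} \leq \eps \, |z| \, \| \nabla \varphi \|_\omega$.
\end{proof}

The second average shows that the mean stress almost balances the loads.

\begin{lemma} \label{lem:mean}
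For any $v \in V$,
$$
\left| \int_\Omega \Sigma^\star : e^\eps(v) - \ell(v) \right| \leq C \eps \, \big( \| \nabla E \|_\omega + \NN_\eps \big) \, \| e^\eps(v) \|_\Omega.
$$
\end{lemma}

\begin{proof}
Taking in~\eqref{eq:cell} an arbitrary $\psi$ depending only on $x_d$, we find $\overline{\sigma}^p e_d = 0$. Thus only the in-plane entries of $\Sigma^\star$ are nonzero, and an integration by parts in $x'$ gives
\begin{equation} \label{eq:F}
\forall v \in V, \qquad \int_\Omega \Sigma^\star : e^\eps(v) = \int_\Omega F \cdot v, \qquad \text{where} \quad F = - \overline{\sigma}^p \, \nabla E_p.
\end{equation}
Note that $F_d = 0$ and $\| F \|_\Omega \leq C \, \| \nabla E \|_\omega$. By~\eqref{eq:hom} and~\eqref{eq:F}, we have $\int_\Omega F \cdot \phi = \ell(\phi)$ whenever $\phi = \widehat{\phi} - x_d \nabla \widehat{\phi}_d$ with $\widehat{\phi} \in \mathcal{D}(\omega)^d$. Both sides of this identity are continuous in $\widehat{\phi}$ for the $H^1(\omega)$ norm. It therefore holds for $\widehat{\phi} = \m(v) \in H^1_0(\omega)^d$, that is, for $\phi = \Pi v$. Subtracting it from~\eqref{eq:F}, we obtain
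$$
\int_\Omega \Sigma^\star : e^\eps(v) - \ell(v) = \int_\Omega F \cdot (v - \Pi v) - \ell(v - \Pi v).
$$
The right-hand side is at most $\big( \| F \|_\Omega + \NN_\eps \big) \sup_t \| D_\eps(v - \Pi v)(\cdot,t) \|_\omega$ in absolute value, and~\eqref{eq:Pi} concludes the proof.
\end{proof}

\subsection{Proof of the main result} \label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first adjust the boundary values of the expansion, and then estimate its residual. Let $\delta = \| E \|_{\omega \setminus \omega_\eps} + \eps \, \| \nabla E \|_\omega$.

\medskip

\noindent
{\bf Step~1.} By~\eqref{eq:leibniz}, any family $\Phi$ of functions in $H^1(\omega)$ satisfies
\begin{equation} \label{eq:corr}
e^\eps(\CC^\eps \Phi) = \Phi_p \, e(\chi^p)_\eps + \eps \, \nabla \Phi_p \otimes^s \chi^p_\eps.
\end{equation}
We also have $|D_L \, \CC^\eps \Phi| \leq C \max(\eps,\eps^2/L) \, |\Phi|$ and $\eps \leq \max(L,\eps^2/L)$. Therefore
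\begin{equation} \label{eq:corr2}
\| \CC^\eps \Phi \|_{H^1_\eps(\Omega)} \leq C \, \big( \| \Phi \|_\omega + \eps \, \| \nabla \Phi \|_\omega \big).
\end{equation}
Let $\tau(x') = \min\big(1, \dist(x',\partial\omega)/\eps\big)$. Then $\tau E_p \in H^1_0(\omega)$, so $v^{\eps,1} := u^\star + \CC^\eps(\tau E)$ belongs to $V$. Since $0 \leq \tau \leq 1$, $|\nabla \tau| \leq 1/\eps$ and $\tau = 1$ on $\omega_\eps$,
\begin{equation} \label{eq:cut}
\| (1-\tau) E \|_\omega + \eps \, \| \nabla ((1-\tau) E) \|_\omega + \eps \, \| \nabla (\tau E) \|_\omega \leq C \delta.
\end{equation}
Applying~\eqref{eq:corr2} to $\Phi = (1-\tau) E$, we get
\begin{equation} \label{eq:step1}
\| u^{\eps,1} - v^{\eps,1} \|_{H^1_\eps(\Omega)} \leq C \delta.
\end{equation}

\medskip

\noindent
{\bf Step~2.} From $e^\eps(u^\star+g) = E_p \, G^p$ and~\eqref{eq:corr}, we compute
$$
A_\eps \, e^\eps(v^{\eps,1}+g) = \Sigma^\star + \tau E_p \, (\sigma^p_\eps - \overline{\sigma}^p) + \rho,
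$$
where
$$
\rho = (1-\tau) E_p \, (A_\eps G^p - \overline{\sigma}^p) + \eps \, A_\eps \big( \nabla(\tau E_p) \otimes^s \chi^p_\eps \big).
$$
By~\eqref{eq:cut}, $\| \rho \|_\Omega \leq C \delta$. Taking $v = u^\eps - v^{\eps,1} \in V$ in~\eqref{eq:plate}, we obtain
\begin{align*}
c_- \| e^\eps(v) \|_\Omega^2
&\leq \ell(v) - \int_\Omega A_\eps \, e^\eps(v^{\eps,1}+g) : e^\eps(v)
\\
&= \left[ \ell(v) - \int_\Omega \Sigma^\star : e^\eps(v) \right] - \int_\Omega \tau E_p \, (\sigma^p_\eps - \overline{\sigma}^p) : e^\eps(v) - \int_\Omega \rho : e^\eps(v)
\\
&\leq C \, (\delta + \eps \, \NN_\eps) \, \| e^\eps(v) \|_\Omega.
\end{align*}
In the last line, we used Lemma~\ref{lem:mean} for the first term, and Lemma~\ref{lem:osc} with $\varphi = \tau E_p$, followed by~\eqref{eq:cut}, for the second. By~\eqref{eq:coer}, it follows that $\| u^\eps - v^{\eps,1} \|_{H^1_\eps(\Omega)} \leq C \, (\delta + \eps \, \NN_\eps)$. Adding~\eqref{eq:step1} gives~\eqref{eq:main}.
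\end{proof}

\subsection{The membrane and bending cases} \label{sec:sym}

Symmetry serves only to show that half of the functions $E_p$ vanish.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $J = \mathrm{diag}(1,\dots,1,-1)$. For a vector field $v$ and a matrix field $\xi$, set $v^\sharp(x) = J v(Jx)$ and $\xi^\sharp(x) = J \xi(Jx) J$, so that $e(v^\sharp) = e(v)^\sharp$. For a symmetric material, $\int_\Y A \xi^\sharp : \zeta^\sharp = \int_\Y A \xi : \zeta$. We have $(G^p)^\sharp = G^p$ for a membrane index and $(G^p)^\sharp = -G^p$ for a bending index. By uniqueness in~\eqref{eq:cell}, $\chi^p$ transforms with the same sign as $G^p$. Hence $K^\star_{pq} = -K^\star_{pq} = 0$ when $p$ and $q$ are of different types, and~\eqref{eq:hom} splits into two well-posed problems, one for $(\widehat{u}^\star)'$ and one for $\widehat{u}^\star_d$.

In the bending case, $\widehat{g}' = 0$, and $\ell(\phi) = 0$ for all $\phi \in \VKL$ with $\widehat{\phi}_d = 0$. Thus $(\widehat{u}^\star)' = 0$, and the only nonzero functions $E_p$ are among the $\partial_{\alpha\beta} U$. Likewise, in the membrane case, $\widehat{u}^\star_d = 0$ and the only nonzero functions $E_p$ are among the $e_{\alpha\beta}(u^\star+g)$. In both cases Theorem~\ref{th:main} applies. To conclude, we insert in~\eqref{eq:main} the bounds
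$$
\| E \|_{L^2(\omega \setminus \omega_\eps)} \leq \sqrt{\kappa \, \eps} \, |\omega|^{\frac{d-2}{2(d-1)}} \| E \|_{L^\infty(\omega)}, \qquad \| \nabla E \|_{L^2(\omega)} \leq |\omega|^{1/2} \| \nabla E \|_{L^\infty(\omega)}. \qedhere
$$
\end{proof}

\section{The diffusion case} \label{sec:diff}

In this section, $A$ is a periodic field of symmetric matrices with eigenvalues in $[c_-,c_+]$. The data $f$ and $h_\pm$ and the elements of $V$ are scalar, $g \in H^1(\omega)$, and $\nabla^\eps = (\nabla', \eps^{-1} \partial_d)$. Let $u^\eps \in V$ satisfy
$$
\forall v \in V, \qquad \int_\Omega A_\eps \nabla^\eps (u^\eps+g) \cdot \nabla^\eps v = \ell(v).
$$
The periodic zero-mean correctors $w^\alpha$ are defined by requiring that $\sigma^\alpha = A (e_\alpha + \nabla w^\alpha)$ be orthogonal in $L^2(\Y)^d$ to all gradients of periodic $H^1$ functions. The homogenized solution $u^\star \in H^1_0(\omega)$ satisfies $\int_\Omega E_\alpha \, \overline{\sigma}^\alpha \cdot \nabla \phi = \ell(\phi)$ for all $\phi \in H^1_0(\omega)$, where $E_\alpha = \partial_\alpha(u^\star+g)$ (see~\cite{caillerie81}).

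\begin{theorem}
Assume that $E_\alpha \in H^1(\omega)$ and $\| w^\alpha \|_{W^{1,\infty}(\UU)} \leq \Lambda$ for all $\alpha$. Then the error $r^\eps = u^\eps - u^\star - \eps \, E_\alpha \, w^\alpha_\eps$ satisfies
$$
\frac{\| r^\eps \|_\Omega}{\max(\eps,L)} + \| \nabla^\eps r^\eps \|_\Omega \leq C \, \Big( \| E \|_{\omega \setminus \omega_\eps} + \eps \, \| \nabla E \|_\omega + \eps \, \| f \|_\Omega + \eps \sum_\pm \| h_\pm \|_\omega \Big),
$$
where $C$ depends only on $d$, $c_\pm$, $\Lambda$ and $\eta$.
\end{theorem}

Together with~\eqref{eq:layer}, which is also used in~\cite{ELLL}, this gives \cite[Theorem~2.5]{ELLL}.

\begin{proof}
In Sections~\ref{sec:tech} and~\ref{sec:proof}, replace $e^\eps$ by $\nabla^\eps$, $D_r$ by the identity, rigid displacements by constants, $\Pi$ by $\m$, $G^p$ by $e_\alpha$, and $\CC^\eps \Phi$ by $\eps \, \Phi_\alpha w^\alpha_\eps$. The rule~\eqref{eq:leibniz} becomes $\nabla^\eps(\varphi v) = \varphi \nabla^\eps v + v \nabla \varphi$. Poincar\'e's inequality for $u(y) = v(a+ry',y_d)$ replaces~\eqref{eq:korn} by
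$$
\| w \|_B + \| \partial_d w \|_B \leq C \max(r,\eps) \, \| \nabla^\eps v \|_B,
$$
where $w$ differs from $v$ by a constant, which can be taken to be zero if $v$ vanishes on the lateral boundary of $B$. This yields the analogues of~\eqref{eq:coer}, \eqref{eq:S} and~\eqref{eq:Pi}. The proof of Lemma~\ref{lem:osc} is unchanged. That of Lemma~\ref{lem:mean} applies with $F = -\overline{\sigma}^\alpha \cdot \nabla E_\alpha$, and with $\| f \|_\Omega + \sum_\pm \| h_\pm \|_\omega$ in place of $\NN_\eps$. Since $\| \eps \, \Phi_\alpha w^\alpha_\eps \|_\Omega \leq C \eps \, \| \Phi \|_\omega$, the bound~\eqref{eq:corr2} holds for the present norm, and the two steps of Section~\ref{sec:proof} give the result.
\end{proof}

\end{document}
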